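\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\fie}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ydH}{{}^H_H\mathcal{YD}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
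\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\title[Right coideal subalgebras in affine type]{Right coideal subalgebras of quantum affine algebras and the extended weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the right coideal subalgebras containing the Cartan part in the Borel part of a quantum affine algebra, twisted or untwisted, when $q$ is not a root of unity. They correspond to pairs of a biclosed set of real roots and a graded Hopf subalgebra of a commutative and cocommutative Hopf algebra. In characteristic zero the second datum is a graded subspace of a space of imaginary root vectors. We also determine all inclusions. This extends the classification of Heckenberger and Schneider from finite to affine Weyl groups. The proof uses a reduction along hyperplanes which holds for every connected multigraded braided Hopf algebra with finite-dimensional components.
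\end{abstract}

\maketitle

\section*{Introduction}

Heckenberger and Schneider \cite{HS} proved that the graded right coideal subalgebras of a Nichols algebra with finite Weyl groupoid correspond to the morphisms of the groupoid with a fixed target. For an infinite Weyl groupoid they obtain only an injective map. In this paper we find all the missing right coideal subalgebras for quantum affine algebras.

\medskip

\textbf{1. Right coideal subalgebras of $\boldsymbol{U^{\ge 0}}$ in affine type.}
Let $\mathfrak g$ be an affine Kac--Moody algebra with Weyl group $W$, set of positive real roots $\Phi_+$, and smallest positive imaginary root $\delta$. Let $\fie$ be a field and assume that $q\in\fie^\times$ is not a root of unity. Let $U^{\ge0}=U^+U^0$ be the Borel part of $U_q(\mathfrak g)$, where $U^0$ includes a degree operator, see Sect.~\ref{sec:face}. A subset of $\Phi_+$ is \emph{closed} if it contains every real root which is a positive linear combination of two of its elements. It is \emph{biclosed} if its complement is closed as well. To each biclosed set $\Lambda$ we attach a commutative and cocommutative Hopf algebra $Z_\Lambda$. It is a subalgebra of $U^+$, and its degrees are multiples of $\delta$. Our main result, Thm.~\ref{th:main} together with Cor.~\ref{co:U}, is the following.

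\medskip

\noindent{\em The right coideal subalgebras of $U^{\ge0}$ containing $U^0$ are in bijection with the pairs $(\Lambda,C)$, where $\Lambda\subset\Phi_+$ is biclosed and $C$ is a graded Hopf subalgebra of $Z_\Lambda$. The subalgebra of $(\Lambda,C)$ lies in that of $(\Lambda',C')$ if and only if $\Lambda\subset\Lambda'$ and the projection of $C$ to $Z_{\Lambda'}$ lies in $C'$. In characteristic zero, $Z_\Lambda=\Sym(\zz_\Lambda)$ for a graded vector space $\zz_\Lambda$ of explicitly known graded dimension, and $C$ runs through the symmetric algebras of its graded subspaces.}

\medskip

In finite type the biclosed sets are the inversion sets of the elements of $W$, and there are no imaginary roots. The statement then takes the form of \cite[Thm.~7.3]{HS}, which settled a conjecture of Kharchenko. In affine type the algebras $U^+[w]U^0$ account exactly for the finite biclosed sets. The remaining ones behave differently. In characteristic zero there are uncountably many already for $\widehat{\mathfrak{sl}}_2$, and in higher rank there are Grassmannians of them with one and the same Hilbert series.

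The theory of \cite{HS} is developed further in \cite[Ch.~14]{HSbook}. It has been extended in finite type to right coideal subalgebras not containing $U^0$ and to the whole quantum group \cite{HK1,HK2}. Coideal subalgebras which are only comodules are studied in \cite{HSch2}, and reflections of coideal subalgebras over coquasi-Hopf algebras in \cite{LL}. We know of no earlier classification for a quantum group with infinite Weyl group. Subalgebras attached to infinite reduced words, and commuting imaginary root vectors, are familiar from the PBW bases of Beck \cite{Beck}. The poset of biclosed sets is Dyer's extended weak order. In affine type its elements were classified by Barkley and Speyer \cite{BS1} and independently by Dyer, and it is a complete lattice by \cite{BS2}. Cor.~\ref{co:lattice} exhibits it as a quotient of the lattice of right coideal subalgebras.

\medskip

\textbf{2. Braided Hopf algebras and Nichols algebras.}
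In affine type a right coideal subalgebra need not be reachable from $\fie1$ or from $U^+$ by finitely many reflections. We therefore work with linear forms $\la$ on the root lattice. Let $B$ be a connected multigraded Hopf algebra in a category of Yetter--Drinfeld modules, with finite-dimensional components. Each $\la$ defines right coideal subalgebras $B^{\la>0}\subset B^{\la\ge0}$ and a braided Hopf algebra $B^\la$ with degrees in $\ker\la$. Thms.~\ref{th:half} and \ref{th:wall} say the following.

\medskip

\noindent{\em The graded right coideal subalgebras between $B^{\la>0}$ and $B^{\la\ge0}$ correspond to the graded right coideal subalgebras of $B^\la$. Whether a graded right coideal subalgebra lies in this interval depends only on its Hilbert series.}

\medskip

In Sect.~\ref{sec:Nichols} we combine this with the reflections of \cite{HS}. For a Nichols algebra with standard affine Weyl groupoid, over an arbitrary Hopf algebra with bijective antipode, we show that two copies of $W$ and finitely many such intervals with $\la\ne0$ exhaust all graded right coideal subalgebras. In this generality we do not determine $B^\la$, and we make no claim to a classification in indefinite type. For $B=U^+$ we compute $B^\la$ in Sect.~\ref{sec:face}.

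The definition of $B^\la$ is modelled on the slope subalgebras of Negu\c t \cite{Ne} and on the semicuspidal modules of Tingley and Webster \cite{TW}. Crystal and categorical counterparts of the decomposition in Thm.~\ref{th:face} appear in \cite{TW} and \cite{MT}. The description of the interval resembles that of wide intervals of torsion classes \cite{AP}.

\section{Affine root systems and the extended weak order}\label{sec:roots}

Let $I$ be a finite set and $(\al_i)_{i\in I}$ the standard basis of $V=\RR^I$. Let $\Gamma=\NN_0^I$, and let $\hgt\in V^*$ be given by $\hgt(\al_i)=1$ for all $i$.

Except in Sect.~\ref{sec:braided} we fix an indecomposable generalized Cartan matrix $(a_{ij})_{i,j\in I}$ of affine type. Let $W$ be its Weyl group, $\Phi\subset V$ its set of real roots, and $\delta$ its smallest positive imaginary root. Choose a symmetric bilinear form on $V$ with $(\al_i,\al_i)\in2\NN$ and $a_{ij}=2(\al_i,\al_j)/(\al_i,\al_i)$. It is positive semidefinite with radical $\RR\delta$.

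By \cite[Prop.~6.3]{Kac} there is a reduced irreducible finite root system $\Sigma$, spanning a complement of $\RR\delta$, and a bijection
\[ \Sigma\times\ZZ\to\Phi,\qquad (a,n)\mapsto[a,n], \]
such that $[a,n]$ is a positive multiple of $a+n\delta$. (For a twisted type $X_N^{(r)}\ne A_{2l}^{(2)}$ one divides the long roots of the underlying finite root system by $r$.) The group $W$ acts on $\{x\in V^*\mid x(\delta)=1\}$ as the affine Weyl group of $\Sigma$.

For $\Lambda\subset\Phi_+$ let $P(\Lambda)=\Lambda\cup-(\Phi_+\setminus\Lambda)$. We call $\Lambda$ \emph{elementary} if $P(\Lambda)=\pm w\Phi_+$ for some $w\in W$, that is, if $\Lambda$ is an inversion set or the complement of one. Then
\begin{equation}\label{eq:xi}
\Lambda=\{\beta\in\Phi_+\mid\xi_\Lambda(\beta)>0\},\qquad\text{where }\xi_\Lambda=\pm\hgt\circ\, w^{-1}.
\end{equation}
The set $\Lambda$ is finite if $\xi_\Lambda(\delta)<0$, and cofinite if $\xi_\Lambda(\delta)>0$.

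Let $D=\{\la\in V^*\mid\la(\delta)=0\}$. Two elements of $D$ lie in the same \emph{face} if they have the same signs on $\Sigma$. We fix a set $D_0$ of representatives of the finitely many faces.

Let $\la\in D$, let $\Sigma_1,\dots,\Sigma_m$ be the irreducible components of $\Sigma\cap\ker\la$, and let $\Phi_j=\{[a,n]\mid a\in\Sigma_j,\,n\in\ZZ\}$. Then $\Phi_j$ is again the set of real roots of an affine Cartan matrix. Its basis $\Pi_j$ is given by the walls of the alcove of $\Phi_j$ which contains the fundamental alcove of $\Phi$. Its positive real roots form the set $\Phi_{j,+}=\Phi_j\cap\Phi_+$, and its positive imaginary roots lie in $\NN\delta$. Let $V_j$ be the span of $\Phi_j$, and let $V_j'$ be the span of $\delta$ and all $\Phi_k$ with $k\neq j$. Then
\[ (V_j,V'_j)=0,\qquad V_j\cap V_j'=\RR\delta . \]

\begin{lemma}\label{le:indec}
No $\gamma\in\Pi_j$ is a sum of two or more elements of $(\Phi_+\cap\ker\la)\cup\{\delta\}$.
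\end{lemma}

\begin{proof}
In such a sum the terms outside $\Phi_j$ add up to an element of $V_j\cap V_j'$, hence to $r\delta$ with $r\ge0$. The basis $\Pi_j$ of $V_j$ has at least two elements, and all coordinates of $\delta$ in this basis are positive. Thus $r=0$ and all terms lie in $\Phi_{j,+}$. This is impossible since $\gamma$ is simple.
\end{proof}

Biclosedness depends only on the rays spanned by the roots. Hence the following theorem covers the twisted types as well.

\begin{theor}\cite[Thm.~1.1]{BS1}\label{th:BS}
The biclosed subsets of $\Phi_+$ are the sets
\[ \Lambda=\{\beta\in\Phi_+\mid\la(\beta)>0\}\cup\Lambda_1\cup\dots\cup\Lambda_m, \]
where $\la\in D_0$ and each $\Lambda_j\subset\Phi_{j,+}$ is elementary with respect to $\Phi_j$. The data $\la,\Lambda_1,\dots,\Lambda_m$ are determined by $\Lambda$.
\end{theor}

Reflections of Nichols algebras will give us only a weaker property than biclosedness.

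\begin{defin}
Let $P\subset\Phi$ be such that $\Phi$ is the disjoint union of $P$ and $-P$. For $a\in\Sigma$ let $P_a=\{n\in\ZZ\mid[a,n]\in P\}$. We call $P$ \emph{mixed} if $\emptyset\ne P_a\ne\ZZ$ for all $a\in\Sigma$. We call $P$ \emph{locally closed} if $\Phi\cap(\RR_{>0}\beta+\RR_{>0}\beta')\subset P$ whenever $\beta,\beta'\in P$ are linearly independent modulo $\delta$.
\end{defin}

\begin{lemma}\label{le:local}
Let $P$ be locally closed.
\begin{enumerate}
\item There is $\la\in D_0$ such that $P$ contains all $\beta\in\Phi$ with $\la(\beta)>0$, and $P\cap\Phi_j$ is mixed in $\Phi_j$ for all $j$.
\item If $P$ is mixed and $\#I\ge3$, then $P\cap\Phi_+$ is finite or cofinite in $\Phi_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_a^c=\ZZ\setminus P_a$. Then $P_{-a}=-P_a^c$. Both $P$ and $-P$ are locally closed, and hence
\begin{equation}\label{eq:sum}
P_a+P_b\subset P_{a+b},\qquad P^c_a+P^c_b\subset P^c_{a+b}\qquad\text{if }a,b,a+b\in\Sigma .
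\end{equation}

(1) The set $\Sigma'=\{a\mid P_a\neq\emptyset\}$ satisfies $(\Sigma'+\Sigma')\cap\Sigma\subset\Sigma'$ and $\Sigma'\cup-\Sigma'=\Sigma$. By \cite[Ch.~VI, \S1.7, Prop.~20]{Bo} such a set has the form $\{a\mid\la(a)\ge0\}$, and we may take $\la\in D_0$. If $\la(a)>0$, then $P_{-a}=\emptyset$ and $P_a=\ZZ$. If $\la(a)=0$, then $P_a$ and $P_a^c$ are both non-empty.

(2) Say that $a$ \emph{rises} if $n\notin P_a$ and $n+1\in P_a$ for some $n$, and that $a$ \emph{falls} if $n\in P_a$ and $n+1\notin P_a$ for some $n$. Each $a$ rises or falls, and both properties are invariant under $a\mapsto-a$.

Let $a,b\in\Sigma$ be neither proportional nor orthogonal. It cannot happen that $a$ rises and $b$ falls. Indeed, after changing the sign of $b$ we have $a+b\in\Sigma$. If $a$ rises at $n$ and $b$ falls at $n'$, then \eqref{eq:sum} puts $n+n'+1$ into both $P_{a+b}$ and $P_{a+b}^c$.

Since $\Sigma$ is irreducible of rank at least two, it follows that no root falls or no root rises. In the first case each $P_a$ contains all large integers, and $P\cap\Phi_+$ is cofinite. In the second case each $P_a$ is bounded above, and $P\cap\Phi_+$ is finite.
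\end{proof}

\section{Braided Hopf algebras and linear forms}\label{sec:braided}

Let $H$ be a Hopf algebra over $\fie$ whose antipode is bijective. In this section $B=\bigoplus_{\al\in\Gamma}B_\al$ is any graded Hopf algebra in $\ydH$ with $B_0=\fie1$ and $\dim B_\al<\infty$ for all $\al$. Let $\cK(B)$ be the set of graded subalgebras $E\subset B$ in $\ydH$ with $\Delta(E)\subset E\ot B$, ordered by inclusion.

For a $\Gamma$-graded vector space $X$ with $\dim X_0=1$ let $X_+=\bigoplus_{\al\neq0}X_\al$ and
\[ \Hilb_X=\sum_\al(\dim X_\al)t^\al,\qquad \log\Hilb_X=\sum_{\al}c_X(\al)t^\al . \]
Here $c_X(\al)\in\QQ$, and we put $c_X(\al)=0$ for $\al\in\ZZ^I\setminus\Gamma$. The height of a homogeneous element is the height of its degree. We will often use the following observation. If $\Theta\subset\Gamma\setminus\{0\}$ is closed under addition, then $c_X$ is supported in $\Theta$ if and only if all degrees of $X_+$ lie in $\Theta$.

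Let $E\in\cK(B)$. For $e\in E$ we have $\Delta(e)\in1\ot e+E_+\ot B$, and $E_+$ is $H$-stable. Hence
\begin{equation}\label{eq:be}
\Delta(be)\in b^{(1)}\ot b^{(2)}e+BE_+\ot B\qquad\text{for all }b\in B,\ e\in E.
\end{equation}
In particular $Q=B/BE_+$ is a graded quotient coalgebra of $B$. Let $\pi:B\to Q$ be the canonical map, let $s$ be a graded linear section of $\pi$, and let $\rho=(\pi\ot\id)\Delta$. Part (1) of the next lemma is well known, compare \cite{MM,HSch1}. We include its proof because it is used for (2).

\begin{lemma}\label{le:free}
(1) The map $Q\ot E\to B$, $y\ot e\mapsto s(y)e$, is bijective, and $E=\{x\in B\mid\rho(x)=1\ot x\}$. In particular $c_Q=c_B-c_E$.

(2) Each homogeneous primitive element $y\in Q$ has a preimage $x\in B$ of the same degree with $\Delta(x)-x\ot1\in E\ot B$.
\end{lemma}

\begin{proof}
Let $Q_n$ be the part of $Q$ of height $n$. By \eqref{eq:be},
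\begin{equation}\label{eq:top}
\rho(s(y)e)\in y\ot e+\textstyle\sum_{k<n}Q_k\ot B\qquad\text{for all }y\in Q_n,\ e\in E.
\end{equation}
The map in (1) is surjective by induction on the height, and injective by \eqref{eq:top}. The description of $E$ then follows from \eqref{eq:top} as well.

(2) Let $x$ be a preimage of $y$ of the same degree, and let
\[ u=\rho(x)-y\ot1-1\ot x\in Q_+\ot B_+ . \]
Suppose that $u\neq0$, and let $u_n\in Q_n\ot B_+$ be its non-zero component with $n$ maximal. Compare the components in $Q_n\ot Q_+\ot B$ of the equation $(\Delta_Q\ot\id)\rho(x)=(\id\ot\rho)\rho(x)$. On the left this component is zero, since $y$ is primitive and $n$ is maximal. Hence $(\id\ot\rho)(u_n)\in Q_n\ot1\ot B$. By (1), $u_n=\sum_ky_k\ot e_k$ with $e_k\in E_+$. If we replace $x$ by $x-\sum_ks(y_k)e_k$, then $\pi(x)$ is unchanged and $n$ decreases by \eqref{eq:top}.

Thus we may assume that $u=0$. Then $z=\Delta(x)-x\ot1$ satisfies
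\[ (\rho\ot\id)(z)=(\id\ot\Delta)\rho(x)-\rho(x)\ot1=1\ot z, \]
and $z\in E\ot B$ by (1).
\end{proof}

\begin{theor}\label{th:half}
Let $\Gamma\setminus\{0\}$ be the disjoint union of two subsets $\Theta,\Theta'$ which are closed under addition. Let
\[ B(\Theta)=\Big\{x\in B\ \Big|\ \Delta(x)\in\bigoplus_{\al\in\Theta\cup\{0\}}B_\al\ot B\Big\}, \]
and let $E\in\cK(B)$.
\begin{enumerate}
\item $B(\Theta)\in\cK(B)$. The function $c_{B(\Theta)}$ agrees with $c_B$ on $\Theta$ and vanishes on $\Theta'$.
\item $E\subset B(\Theta)$ if and only if $c_E$ vanishes on $\Theta'$.
\item $E\supset B(\Theta)$ if and only if $c_E$ agrees with $c_B$ on $\Theta$.
\end{enumerate}
\end{theor}

\begin{proof}
The sum of the $B_\al$ with $\al\in\Theta\cup\{0\}$ is a graded subalgebra in $\ydH$, and hence so is $B(\Theta)$. By the coalgebra axioms, $B(\Theta)$ is the largest right coideal contained in this sum. This proves (2) and that $B(\Theta)\in\cK(B)$.

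Let $Q=B/B\,B(\Theta)_+$. Suppose that $0\ne y\in Q_\al$ with $\al\in\Theta$ of minimal height. If $\al=\beta+\gamma$ with $\beta,\gamma\neq0$ and $Q_\beta\ot Q_\gamma\ne0$, then $\beta,\gamma\in\Theta'$ and hence $\al\in\Theta'$. Therefore $y$ is primitive. Its preimage $x$ in Lemma~\ref{le:free}(2) satisfies $\Delta(x)\in x\ot1+B(\Theta)\ot B$. Thus $x\in B(\Theta)_+$ and $y=0$, a contradiction. So all degrees of $Q_+$ lie in $\Theta'$, and $c_Q=c_B-c_{B(\Theta)}$ vanishes on $\Theta$. This proves (1).

By Lemma~\ref{le:free}(1), $c_E=c_B$ on $\Theta$ if and only if $B/BE_+$ has no degree in $\Theta$. This holds if $E\supset B(\Theta)$, since then $B/BE_+$ is a quotient of $Q$. Conversely, if it holds, then the coaction $\rho$ belonging to $E$ satisfies $\rho(x)=1\ot x$ for all $x\in B(\Theta)$. Hence $B(\Theta)\subset E$.
\end{proof}

\begin{defin}
Let $\la\in V^*$. We write $B^{\la>0}$ and $B^{\la\ge0}$ for $B(\Theta)$, where $\Theta$ is defined by $\la>0$ and by $\la\ge0$, respectively. Let $p:B\to B$ be the projection onto the components with degree in $\ker\la$. We define
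\[ B^\la=p(B^{\la\ge0})\subset B^{\la\ge0},\qquad\Delta^\la=(p\ot\id)\Delta|_{B^\la}. \]
\end{defin}

\begin{theor}\label{th:wall}
Let $\la\in V^*$.
\begin{enumerate}
\item The subalgebra $B^\la$ of $B$ is a graded Hopf algebra in $\ydH$ with comultiplication $\Delta^\la$.
\item Let $E\in\cK(B)$ with $E\subset B^{\la\ge0}$. Then $E^\la=E\cap B^\la$ belongs to $\cK(B^\la)$, and $c_{E^\la}=c_E$ on $\ker\la$. In particular $c_{B^\la}=c_B$ on $\ker\la$.
\item The map
\[ \{E\in\cK(B)\mid B^{\la>0}\subset E\subset B^{\la\ge0}\}\to\cK(B^\la),\qquad E\mapsto E^\la, \]
is an isomorphism of posets. Its inverse is $G\mapsto GB^{\la>0}$, and the multiplication map $G\ot B^{\la>0}\to GB^{\la>0}$ is bijective.
\end{enumerate}
\end{theor}

\begin{proof}
(1) Since $\la\ge0$ on the degrees of $B^{\la\ge0}$, the map $p:B^{\la\ge0}\to B^\la$ is an algebra map in $\ydH$. Hence so is
\[ \tau=(p\ot\id)\Delta:B^{\la\ge0}\to B^\la\ot B. \]
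Let $x\in B^\la$. If $(\Delta\ot\id)\Delta(x)$ has a non-zero component in $B_\al\ot B_\beta\ot B$, then $\la(\al+\beta)\ge0$. For $\la(\al)=0$ this gives $\la(\beta)\ge0$. Thus $\tau(x)\in B^\la\ot B^{\la\ge0}$, and comparing degrees gives $\tau(x)\in B^\la\ot B^\la$. Both iterates of $\Delta^\la$ are equal to $p^{\ot3}(\Delta\ot\id)\Delta$. Hence $B^\la$ is a connected graded bialgebra in $\ydH$, and therefore a Hopf algebra.

(2) We have $E^\la=p(E)$ and $\tau(E)\subset E^\la\ot B$, which gives the first claim. On power series supported in $\{\la\ge0\}$, deleting the terms with $\la>0$ is a continuous ring homomorphism. It commutes with the logarithm and sends $\Hilb_E$ to $\Hilb_{E^\la}$.

(3) By (2) and Thm.~\ref{th:half}, each $E$ in the interval satisfies
\begin{equation}\label{eq:Hint}
\Hilb_E=\Hilb_{E^\la}\Hilb_{B^{\la>0}} .
\end{equation}
For $G\in\cK(B^\la)$ let $\widehat G=\tau^{-1}(G\ot B)$. This is a graded subalgebra in $\ydH$, and it is a right coideal since $(\tau\ot\id)\Delta=(\id\ot\Delta)\tau$. It contains $B^{\la>0}$, because $\tau(r)=1\ot r$ for $r\in B^{\la>0}$. Moreover $\widehat G\cap B^\la=G$ by the counit axiom. If $E$ lies in the interval and $G=E^\la$, then $E\subset\widehat G$, and equality holds by \eqref{eq:Hint}. Thus $E\mapsto E^\la$ and $G\mapsto\widehat G$ are mutually inverse, and both preserve inclusions.

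Finally, let $g\in G$ be homogeneous and $r\in B^{\la>0}$. Then $\tau(gr)=\tau(g)(1\ot r)$ equals $g\ot r$ up to terms whose left factor has smaller height. Hence the multiplication map $G\ot B^{\la>0}\to\widehat G$ is injective. It is surjective by \eqref{eq:Hint}.
\end{proof}

\section{Nichols algebras with affine Weyl groupoid}\label{sec:Nichols}

Let $M=(M_i)_{i\in I}$ be a tuple of finite-dimensional irreducible objects in $\ydH$. Its Nichols algebra $\NA(M)$ is graded by $\deg M_i=\al_i$. Recall that the reflection $R_i(M)$ has the entry $M_i^*$ at $i$, and at $j\neq i$ the last non-zero term $(\mathrm{ad}\,M_i)^{-a^M_{ij}}(M_j)$ of the sequence $(\mathrm{ad}\,M_i)^n(M_j)$. In this section we assume that all iterated reflections of $M$ exist, and we denote their set by $\cF(M)$. We also assume that the Weyl groupoid is standard of our affine type, that is, $a_{ij}^N=a_{ij}$ for all $N\in\cF(M)$. Each $N\in\cF(M)$ then satisfies the same assumptions. Let $B=\NA(M)$.

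We use the following results of Heckenberger and Schneider \cite[Sect.~4, Thm.~5.6, Lemma~2.2]{HS}. They rest on the reflection isomorphism of \cite{AHS}. For each $i\in I$ one has
\[ \Hilb_{\NA(R_i(M))}=s_i(\Hilb_B/\Hilb_{\NA(M_i)})\,\Hilb_{\NA(R_i(M)_i)}, \]
where $s_i(t^\al)=t^{s_i\al}$. Further, there is a bijection $\sigma_i:\cK(B)\to\cK(\NA(R_i(M)))$ such that $M_i\subset E$ if and only if $R_i(M)_i\not\subset\sigma_i(E)$, and
\[
\Hilb_{\sigma_i(E)}=\begin{cases}s_i(\Hilb_E/\Hilb_{\NA(M_i)})&\text{if }M_i\subset E,\\ s_i(\Hilb_E)\,\Hilb_{\NA(R_i(M)_i)}&\text{if }M_i\not\subset E.\end{cases}
\]
Taking logarithms we obtain
\begin{equation}\label{eq:refl}
c_{\sigma_i(E)}(s_i\al)=c_E(\al),\quad c_{\NA(R_i(M))}(s_i\al)=c_B(\al)\qquad\text{for }\al\in\ZZ^I\setminus\ZZ\al_i .
\end{equation}

\begin{lemma}\label{le:simple}
Let $E\in\cK(B)$ and $J\subset I$. If $c_E(\al)\ne0$ for some $\al\in\NN_0^J$, then $M_j\subset E$ for some $j\in J$.
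\end{lemma}

\begin{proof}
By assumption $E_+$ has a degree in $\NN_0^J$. A non-zero element of such a degree and of minimal height is primitive, since $E$ is a right coideal. Hence it lies in some $M_j$ with $j\in J$, and $M_j$ is irreducible.
\end{proof}

\begin{defin}
For $E\in\cK(B)$ let $\Lambda(E)=\{\beta\in\Phi_+\mid c_E(\beta)\neq0\}$ and $P(E)=P(\Lambda(E))$.
\end{defin}

Since $c_E(\al_i)=\dim E_{\al_i}$, we have $\al_i\in\Lambda(E)$ if and only if $M_i\subset E$. Together with \eqref{eq:refl} this gives
\begin{equation}\label{eq:P}
P(\sigma_i(E))=s_iP(E).
\end{equation}
In particular, for each $w\in W$ there are $N\in\cF(M)$ and $E'\in\cK(\NA(N))$ with $P(E')=wP(E)$.

\begin{propo}\label{pr:support}
Let $E\in\cK(B)$.
\begin{enumerate}
\item For each $\beta\in\Phi_+$ there are $N\in\cF(M)$ and $i\in I$ with $c_B(n\beta)=c_{\NA(N_i)}(n\al_i)$ for all $n$. In particular $\Lambda(B)=\Phi_+$.
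\item If $\beta\in\Lambda(E)$, then $c_E=c_B$ on $\NN\beta$. The function $c_E$ vanishes outside $\NN\delta\cup\bigcup_{\beta\in\Lambda(E)}\NN\beta$.
\item Let $\la\in D$. Then $E\subset B^{\la\ge0}$ if and only if $\la\ge0$ on $\Lambda(E)$. Further, $E\supset B^{\la>0}$ if and only if $\Lambda(E)$ contains all $\beta\in\Phi_+$ with $\la(\beta)>0$.
\end{enumerate}
\end{propo}

\begin{proof}
We argue by induction on the height, for all tuples in $\cF(M)$ at once. If $\al\in\Gamma\setminus\NN_0\delta$, then $(\al,\al)>0$. Hence $(\al,\al_i)>0$ for some $i$, and $s_i\al$ has smaller height than $\al$.

By Lemma~\ref{le:simple}, the restriction of $c_E$ to $\NN\al_i$ is zero or equal to that of $c_B$, which is $c_{\NA(M_i)}$. Induction and \eqref{eq:refl} give (1), and show that on $\NN\beta$, $\beta\in\Phi_+$, the function $c_E$ is zero or equal to $c_B$. Suppose that $\al\in\Gamma\setminus\NN_0\delta$ is not a multiple of a real root. Then $s_i\al$ has the same property or lies outside $\Gamma$. Hence $c_E(\al)=0$ by induction and \eqref{eq:refl}. This proves (2), and (3) follows from (2) and Thm.~\ref{th:half}.
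\end{proof}

For an elementary set $\Lambda$ let $B[\Lambda]=B^{\xi_\Lambda>0}$, see \eqref{eq:xi}. Then $\Lambda(B[\Lambda])=\Lambda$ by Thm.~\ref{th:half}(1).

\begin{propo}\label{pr:elem}
Let $E\in\cK(B)$.
\begin{enumerate}
\item $P(E)$ is locally closed.
\item Assume that $\Lambda(E)$ is finite or cofinite, or that $P(E)$ is mixed. Then $\Lambda(E)$ is elementary and $E=B[\Lambda(E)]$.
\item Let $\Lambda$ be elementary. Then $E\subset B[\Lambda]$ if and only if $\Lambda(E)\subset\Lambda$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $J\subset I$, and assume that $\Lambda(E)\cap\ZZ^J$ is finite. If this set is non-empty, then it contains some $\al_j$ by Lemma~\ref{le:simple}, and $\sigma_j$ lowers its cardinality by one. Hence finitely many maps $\sigma_j$ with $j\in J$ transform $E$ into some $E'$ with $\Lambda(E')\cap\ZZ^J=\emptyset$.

(1) For $J\ne I$ the root system $\Phi\cap\ZZ^J$ is finite. By the previous paragraph and \eqref{eq:P}, $P(E)\cap\ZZ^J$ is a positive system in it. The same holds for $w^{-1}P(E)$, for all $w\in W$. Now let $\beta,\beta'\in P(E)$ be linearly independent modulo $\delta$. Choose $x\in V^*$ with $x(\delta)=1$ and $x(\beta)=x(\beta')=0$. Since $x$ is conjugate to a point of the closed fundamental alcove, $\Phi\cap\ker x=w(\Phi\cap\ZZ^J)$ for some $w\in W$ and $J\neq I$. So $P(E)\cap\ker x$ is a positive system in $\Phi\cap\ker x$, which proves (1).

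(2) Let $\Lambda(E)$ be finite, and take $J=I$ above. Then $E'=\fie1$ by Lemma~\ref{le:simple}. Hence $P(E)=-w\Phi_+$ for some $w$, and $c_E=0$ on $\NN\delta$ by \eqref{eq:refl}.

Let $\Lambda(E)$ be cofinite. If $E\ne B$, then $M_i\not\subset E$ for some $i$, and $\sigma_i$ lowers the cardinality of $\Phi_+\setminus\Lambda(E)$ by one. After finitely many steps we reach a whole Nichols algebra. Hence $P(E)=w\Phi_+$ for some $w$, and $c_E=c_B$ on $\NN\delta$ by \eqref{eq:refl}.

In both cases $E=B[\Lambda(E)]$ by Prop.~\ref{pr:support}(2) and Thm.~\ref{th:half}.

Let $P(E)$ be mixed. We show that one of these two cases occurs. For $\#I\ge3$ this is Lemma~\ref{le:local}(2). For $\#I=2$ let $\Sigma=\{\pm a\}$, and choose $n$ such that exactly one of $[a,n]$ and $[a,n+1]$ lies in $P(E)$. The roots $[a,n+1]$ and $-[a,n]$ are the images of the two simple roots under some $w\in W$. Thus $w^{-1}P(E)=P(E')$ contains both simple roots or none. Then $E'$ is a whole Nichols algebra or $\fie1$, and $P(E)=\pm w\Phi_+$.

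(3) By Thm.~\ref{th:half}(2) and Prop.~\ref{pr:support}(2) it suffices to show that $c_E=0$ on $\NN\delta$ if $\Lambda(E)\subset\Lambda$ and $\xi_\Lambda(\delta)<0$. In this case $\Lambda(E)$ is finite, and the claim was shown in (2).
\end{proof}

\begin{theor}\label{th:reduction}
Let $E\in\cK(B)$. There is $\la\in D_0$ such that $B^{\la>0}\subset E\subset B^{\la\ge0}$ and $P(E)\cap\Phi_j$ is mixed for all $j$. In particular, either $E=B[\Lambda]$ for an elementary set $\Lambda$, or $E=GB^{\la>0}$ with $0\neq\la\in D_0$ and $G\in\cK(B^\la)$.
\end{theor}

\begin{proof}
By Prop.~\ref{pr:elem}(1) we may choose $\la$ as in Lemma~\ref{le:local}(1). Then $\Lambda(E)$ contains all positive roots with $\la>0$ and none with $\la<0$. The inclusions follow from Prop.~\ref{pr:support}(3). For the last claim use Prop.~\ref{pr:elem}(2) if $\la=0$, and Thm.~\ref{th:wall}(3) otherwise.
\end{proof}

\begin{remar}
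The algebras $E^M(w)$ of \cite[Thm.~6.12]{HS} arise from $\fie1$ by reflections. By \eqref{eq:P} and Prop.~\ref{pr:elem}(2) they are the $B[\Lambda]$ with $\Lambda$ finite.
\end{remar}

\section{The Hopf algebras $B^\la$ for quantum affine algebras}\label{sec:face}

Assume from now on that $q\in\fie^\times$ is not a root of unity. Let $U^0$ be the group algebra of the free abelian group with basis $L$ and $K_i$, $i\in I$. Let $M_i=\fie e_i$ be the Yetter--Drinfeld module over $H=U^0$ with coaction $e_i\mapsto K_i\ot e_i$ and action
\[ K_j\cdot e_i=q^{(\al_j,\al_i)}e_i,\qquad L\cdot e_i=qe_i . \]
We put $B=U^+=\NA(M)$ and $U^{\ge0}=U^+\#U^0$. On elements of degrees $\al$ and $\beta$ the braiding is
\begin{equation}\label{eq:braid}
x\ot y\mapsto q^{(\al,\beta)}y\ot x .
\end{equation}
Since $\hgt(\delta)\ne0$, the algebra $U^0$ acts on the components $B_\al$ by pairwise distinct characters. Hence the Yetter--Drinfeld submodules of $B$ are exactly its graded subspaces.

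By \cite[Lemma~14]{Ro}, for $i\neq j$ one has $(\mathrm{ad}\,e_i)^n(e_j)\neq0$ if and only if $n\le-a_{ij}$. The form on $V$ is $W$-invariant, so $R_i(M)$ has the same braiding matrix as $M$. Thus Sect.~\ref{sec:Nichols} applies to $M$, and likewise to any tuple of one-dimensional modules with this braiding matrix. All $\NA(N_i)$ are polynomial rings in one variable. Hence Prop.~\ref{pr:support}(1) gives
\begin{equation}\label{eq:real}
c_B(n\beta)=1/n\qquad\text{for all }\beta\in\Phi_+,\ n\in\NN .
\end{equation}

The next lemma is a form of the usual Casimir argument.

\begin{lemma}\label{le:prim}
Let $A$ be a $\Gamma$-graded braided Hopf algebra with braiding \eqref{eq:braid}, generated by primitive elements of the degrees $\al_i$, $i\in I$. If $A$ has a non-zero primitive element of degree $\al\in\Phi_+\cup\RR\delta$, then $\al$ is a simple root.
\end{lemma}

\begin{proof}
Let $\al=\sum_in_i\al_i$. The antipode satisfies $S^2(xy)=q^{2(\beta,\gamma)}S^2(x)S^2(y)$ for $x\in A_\beta$, $y\in A_\gamma$, and $S^2$ fixes primitive elements. Hence $S^2$ acts on $A_\al$ by the scalar $q^{(\al,\al)-\sum_in_i(\al_i,\al_i)}$, and this scalar is $1$. Therefore $(\al,\al)=\sum_in_i(\al_i,\al_i)>0$, and $\al\in\Phi_+$. The numbers $n_i(\al_i,\al_i)/(\al,\al)$ are the coordinates of the coroot of $\al$. They are non-negative integers with sum $1$, so $\al$ is simple.
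\end{proof}

Let $\mathbf f$ be Lusztig's algebra over $\QQ(v)$ for our Cartan datum. Let $\cA=\ZZ[v,v^{-1}]$, and let $\mathbf f_\cA$ be the integral form generated by the divided powers. It is stable under the comultiplication, its components are free over $\cA$, and $\Hilb_{\mathbf f}=\prod_{\al\ne0}(1-t^\al)^{-\mult\al}$, where $\mult$ denotes the root multiplicities of $\mathfrak g$, see \cite[1.4.7, 14.4.3, 33.1.3]{Lu}. The following identification is known, see Tanisaki \cite{Ta}. In our setting it has a short proof.

\begin{lemma}\label{le:spec}
$B\simeq\mathbf f_\cA\ot_\cA\fie$, where $v\mapsto q$. In particular $\Hilb_B=\Hilb_{\mathbf f}$.
\end{lemma}

\begin{proof}
The quantum factorials are non-zero in $\fie$. Hence $A=\mathbf f_\cA\ot_\cA\fie$ satisfies the assumptions of Lemma~\ref{le:prim} and maps onto $B$. By \eqref{eq:real} and Prop.~\ref{pr:support}(2), $\Hilb_A/\Hilb_B$ is a power series in $t^\delta$. So a non-zero homogeneous element of minimal height in the kernel has its degree in $\NN\delta$. Such an element is primitive, which contradicts Lemma~\ref{le:prim}.
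\end{proof}

The Nichols algebra $B$ has a non-degenerate symmetric bilinear form such that different components are orthogonal, $\langle1,1\rangle=\langle e_i,e_i\rangle=1$, and
\begin{equation}\label{eq:form}
\langle xy,z\rangle=\langle x,z^{(1)}\rangle\langle y,z^{(2)}\rangle\qquad\text{for all }x,y,z\in B,
\end{equation}
see \cite[1.2.3]{Lu} and \cite[Prop.~2.10]{AS}. For $B=\mathbf f$ we have $\langle x,x\rangle\ne0$ for all homogeneous $x\ne0$. Indeed, by \cite[14.2.3]{Lu} each component has a basis whose Gram matrix is, up to a scalar, congruent to the identity modulo $v^{-1}\ZZ[[v^{-1}]]$.

\begin{lemma}\label{le:form}
Let $\la\in V^*$. The form is non-degenerate on $B^\la$, and there it satisfies \eqref{eq:form} with respect to $\Delta^\la$.
\end{lemma}

\begin{proof}
Lemma~\ref{le:free}(1) and Thm.~\ref{th:half}(1) give $B=B^{\la\ge0}+\sum_{\la(\beta)<0}B_\beta B$. By \eqref{eq:form} the second summand is orthogonal to the first. Hence the form is non-degenerate on each component of $B^{\la\ge0}$. The second claim holds since different components are orthogonal.
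\end{proof}

Let $\la\in D$. We use the notation $\Phi_j$, $\Pi_j$, $V_j$, $V_j'$ of Sect.~\ref{sec:roots}. Let $\mult_j$ denote the root multiplicities of the affine Kac--Moody algebra with simple roots $\Pi_j$, extended by zero to non-roots, and let
\begin{equation}\label{eq:dn}
d_n(\la)=\mult(n\delta)-\sum_{j=1}^m\mult_j(n\delta),\qquad n\in\NN .
\end{equation}

\begin{theor}\label{th:face}
Let $\la\in D$. There are graded Hopf subalgebras $Z_\la,A_1,\dots,A_m$ of $B^\la$ with the following properties.
\begin{enumerate}
\item $A_j$ is the Nichols algebra of a tuple $(\fie e_\gamma)_{\gamma\in\Pi_j}$ with $\deg e_\gamma=\gamma$.
\item The multiplication map $Z_\la\ot A_1\ot\dots\ot A_m\to B^\la$ is an isomorphism of braided Hopf algebras, where the tensor product has the componentwise structure.
\item $\Hilb_{Z_\la}=\prod_{n\ge1}(1-t^{n\delta})^{-d_n(\la)}$, and $Z_\la$ is a commutative and cocommutative Hopf algebra in the ordinary sense.
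\end{enumerate}
\end{theor}

\begin{proof}
\emph{Step 1: The algebras $A_j$.}
By Thm.~\ref{th:wall}(2) and Prop.~\ref{pr:support}(2), the degrees of $B^\la$ lie in the monoid generated by $\delta$ and $\Phi_+\cap\ker\la$. Let $\gamma\in\Pi_j$. By Lemma~\ref{le:indec}, the component $B^\la_\gamma$ has dimension $c_B(\gamma)=1$ and is spanned by a primitive element $e_\gamma$ of $B^\la$. Let $A_j$ be the subalgebra generated by the $e_\gamma$ with $\gamma\in\Pi_j$.

Let $x\in A_j$ be a non-zero primitive element of degree $\al$. It generates a member $G$ of $\cK(B^\la)$. By Thm.~\ref{th:wall}, $E=GB^{\la>0}\in\cK(B)$ satisfies $c_E(\al)=1$, and $c_E$ vanishes on the elements of $\ker\la$ of smaller height. Prop.~\ref{pr:support}(2) implies that $\al\in\NN\delta$ or $\al\in\Phi_+\cap V_j=\Phi_{j,+}$. Lemma~\ref{le:prim} for the root system $\Phi_j$ now gives $\al\in\Pi_j$. This proves (1). In particular, Sect.~\ref{sec:Nichols}, Eq.~\eqref{eq:real} and Lemma~\ref{le:spec} apply to $A_j$ and $\Phi_j$.

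\emph{Step 2: Projections.}
By \eqref{eq:form}, a non-zero homogeneous element of minimal height in the radical of the form on $A_j$ would be primitive. But $\langle e_\gamma,e_\gamma\rangle\ne0$ by Lemma~\ref{le:form}. Hence the form is non-degenerate on $A_j$. The orthogonal projection $\pi_j:B^\la\to A_j$ is adjoint to the inclusion, so it is a Hopf algebra map by \eqref{eq:form}. Let
\[ Y_j=\{y\in B^\la\mid(\id\ot\pi_j)\Delta^\la(y)=y\ot1\}. \]
This is a graded subalgebra and a left coideal of $B^\la$. By \cite[Lemma~2.2]{HS}, the multiplication map
\begin{equation}\label{eq:radford}
(Y_j\cap G)\ot A_j\to G
\end{equation}
is bijective for all $G\in\cK(B^\la)$ containing $A_j$. In particular $c_{Y_j}=c_{B^\la}-c_{A_j}$. By \eqref{eq:real} the values at the multiples of the roots in $\Phi_j$ cancel. Hence all degrees of $Y_j$ lie in $V_j'$.

\emph{Step 3: The tensor decomposition.}
Let $y\in Y_j$ be homogeneous and $\gamma\in\Pi_j$. Since $(V_j,V_j')=0$, the elements $y\ot1$ and $1\ot e_\gamma$ of $B^\la\ot A_j$ commute. Hence $e_\gamma y-ye_\gamma\in Y_j$. The degree of this element is not in $V_j'$, so it is zero. Thus $Y_j$ commutes with $A_j$.

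Let $X$ be the subcoalgebra of $B^\la$ generated by $Y_j$. Since $Y_j$ is a left coideal with degrees in the subspace $V_j'$, all tensor factors of the iterated coproducts of its elements have degrees in $V'_j$. So $\pi_j(X)$ is a graded subcoalgebra of $A_j$ which contains no $e_\gamma$. By (1) it is $\fie1$, and hence $X\subset Y_j$. Thus $Y_j$ is a Hopf subalgebra of $B^\la$. It contains the generators of $A_k$ for $k\ne j$.

Let $Z_\la=Y_1\cap\dots\cap Y_m$, where $Z_\la=B^\la$ if $m=0$. Its degrees lie in $\NN_0\delta$. Applying \eqref{eq:radford} to $G=Y_1\cap\dots\cap Y_{j-1}$ for $j=1,\dots,m$ shows that the map in (2) is bijective. The factors commute, and the braiding between different factors is the flip. This proves (2). The Hilbert series in (3) follows from (2) and Lemma~\ref{le:spec}.

\emph{Step 4: Commutativity.}
Choose $\mu\in D$ which vanishes on no element of $\Sigma$ and is positive on all $a\in\Sigma$ with $\la(a)>0$. The degrees of the right coideal subalgebra $Z_\la B^{\la>0}$ are sums of copies of $\delta$ and of roots with $\la>0$. On these degrees $\mu\ge0$, and $\mu$ vanishes exactly where $\la$ does. Hence $Z_\la\subset B^\mu$, and $\Delta^\la=\Delta^\mu$ on $Z_\la$. The degrees of $B^\mu$ lie in $\NN_0\delta$, so its braiding is the flip. By Lemma~\ref{le:form}, $B^\mu$ is cocommutative if it is commutative. Thus it suffices to prove that $B^\mu$ is commutative.

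For $B=\mathbf f$ we use an argument of Zelevinsky \cite{Ze}. In each component of $B^\mu_+$ the primitive elements form the orthogonal complement of $(B_+^\mu)^2$. The form is anisotropic on each component. Hence the space of primitive elements is a complement of $(B^\mu_+)^2$ in $B^\mu_+$, and it generates $B^\mu$. The commutator of two primitive elements is primitive and lies in $(B_+^\mu)^2$, so it is zero.

Now let $\fie$ and $q$ be arbitrary, and let $\mathcal O$ be the localization of $\cA$ at the kernel of $\cA\to\fie$. Let $\mathbf f_{\mathcal O}=\mathbf f_\cA\ot_\cA\mathcal O$. The comultiplication induces maps of finitely generated free $\mathcal O$-modules
\[ \varphi_n:(\mathbf f_{\mathcal O})_{n\delta}\to\bigoplus_{\mu(\beta)<0}(\mathbf f_{\mathcal O})_\beta\ot(\mathbf f_{\mathcal O})_{n\delta-\beta}. \]
After base change to $\QQ(v)$ and to $\fie$ the kernels are $\mathbf f^\mu_{n\delta}$ and $B^\mu_{n\delta}$. They have the same dimension by Lemma~\ref{le:spec} and Thm.~\ref{th:wall}(2). Since $\mathcal O$ is a local domain, $\varphi_n$ is therefore given in suitable bases by a diagonal matrix with entries $0$ and $1$. Hence $B^\mu_{n\delta}$ is spanned by the image of $\ker\varphi_n\subset\mathbf f^\mu$. Since $\mathbf f^\mu$ is commutative, so is $B^\mu$.
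\end{proof}

\section{Right coideal subalgebras of $U^{\ge0}$}

We keep the notation of Thm.~\ref{th:face} and of its proof. Let $\pi_0:B^\la\to Z_\la$ be the Hopf algebra projection onto the first tensor factor. The $\Gamma$-grading does not separate the tensor factors of $B^\la$, since multiples of $\delta$ occur as degrees in each $A_j$. The next two lemmas deal with this.

\begin{lemma}\label{le:goursat}
Let $B^\la=X\ot Y$, where $X$ is the product of some of the factors in Thm.~\ref{th:face}(2) and $Y$ is the product of the others. Let $\pi_X,\pi_Y$ be the Hopf algebra projections, and let $G\in\cK(B^\la)$. Then $G\subset\pi_X(G)\ot\pi_Y(G)$ and
\[ \Hilb_G=\Hilb_{G\cap X}\Hilb_{\pi_Y(G)}=\Hilb_{\pi_X(G)}\Hilb_{G\cap Y}. \]
\end{lemma}

\begin{proof}
The map $(\pi_X\ot\pi_Y)\Delta^\la$ is the identity of $X\ot Y$. Hence $G\subset\pi_X(G)\ot Y$, and by symmetry $G\subset X\ot\pi_Y(G)$. This proves the inclusion.

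The height of the factor in $Y$ defines a second Hopf algebra grading of $B^\la$. Let $\gr G$ be spanned by the top components, for this grading, of the $\Gamma$-homogeneous elements of $G$. Then $\gr G\in\cK(B^\la)$ and $\Hilb_{\gr G}=\Hilb_G$. On $B^\la_\al$ the maps $\pi_X$ and $\pi_Y$ are the projections onto the second degrees $0$ and $\hgt(\al)$. Hence they preserve $\gr G$, and
\[ \pi_X(\gr G)=G\cap X,\qquad\pi_Y(\gr G)=\pi_Y(G). \]
The subalgebra $\gr G$ contains the product of these two spaces. By the first part it is equal to this product. This proves the first formula, and the second follows by symmetry.
\end{proof}

\begin{lemma}\label{le:comp}
Let $\la\in D$ and $E\in\cK(B)$ with $E\subset B^{\la\ge0}$. For $1\le j\le m$ the members $E^\la\cap A_j$ and $\pi_j(E^\la)$ of $\cK(A_j)$ satisfy
\[ \Lambda(E^\la\cap A_j)=\Lambda(\pi_j(E^\la))=\Lambda(E)\cap\Phi_j . \]
Moreover, $E^\la\subset\pi_0(E^\la)\pi_1(E^\la)\cdots\pi_m(E^\la)$.
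\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:goursat} with $X=A_j$ and $Y=Y_j$, and take logarithms. The terms coming from $Y_j$ are supported in $V_j'$, which does not meet $\Phi_j$. Together with Thm.~\ref{th:wall}(2) this gives the first claim. The second follows from the inclusion in Lemma~\ref{le:goursat}, applied to each tensor factor.
\end{proof}

\begin{defin}
Let $\Lambda$ be a biclosed set with data $\la,\Lambda_1,\dots,\Lambda_m$ as in Thm.~\ref{th:BS}. Let $Z_\Lambda=Z_\la$, and let $p_\Lambda$ be the graded algebra map $\pi_0p:B^{\la\ge0}\to Z_\Lambda$. For a graded Hopf subalgebra $C$ of $Z_\Lambda$ we define
\[ E(\Lambda,C)=C\,A_1[\Lambda_1]\cdots A_m[\Lambda_m]\,B^{\la>0}. \]
\end{defin}

By Thms.~\ref{th:wall}(3) and \ref{th:face}(2), $E(\Lambda,C)$ belongs to $\cK(B)$, and as a graded vector space it is the tensor product of the displayed factors.

\begin{theor}\label{th:main}
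(1) The map $(\Lambda,C)\mapsto E(\Lambda,C)$ is a bijection from the set of pairs of a biclosed set $\Lambda\subset\Phi_+$ and a graded Hopf subalgebra $C\subset Z_\Lambda$ onto $\cK(U^+)$. Its inverse sends $E$ to $(\Lambda(E),E\cap Z_{\Lambda(E)})$.

(2) If $\Lambda\subset\Lambda'$, then $p_{\Lambda'}$ is defined on $Z_\Lambda$. One has $E(\Lambda,C)\subset E(\Lambda',C')$ if and only if $\Lambda\subset\Lambda'$ and $p_{\Lambda'}(C)\subset C'$.
\end{theor}

\begin{proof}
(1) Let $E=E(\Lambda,C)$. Then $E^\la=CA_1[\Lambda_1]\cdots A_m[\Lambda_m]$. Hence $\Lambda(E)=\Lambda$ by Prop.~\ref{pr:support}(3) and Lemma~\ref{le:comp}, and $E\cap Z_\Lambda=C$. It remains to prove surjectivity.

Let $E\in\cK(B)$. Choose $\la$ as in Thm.~\ref{th:reduction}, and let $G=E^\la$ and $\Lambda_j=\Lambda(E)\cap\Phi_j$. The set $P(E)\cap\Phi_j$ is mixed. Hence Lemma~\ref{le:comp} and Prop.~\ref{pr:elem}(2) for $A_j$ show that $\Lambda_j$ is elementary and that
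\[ G\cap A_j=A_j[\Lambda_j]=\pi_j(G). \]
By Thm.~\ref{th:BS}, $\Lambda(E)$ is biclosed with data $\la,\Lambda_1,\dots,\Lambda_m$. The two formulas for $\Hilb_G$ in Lemma~\ref{le:goursat} now imply that the inclusion $G\cap Y_j\subset\pi_{Y_j}(G)$ is an equality. So $G$ is stable under all $\pi_{Y_j}$, and hence under their composite $\pi_0$.

Let $C=\pi_0(G)\subset G$. This is a graded right coideal subalgebra of the connected cocommutative Hopf algebra $Z_\la$, hence a Hopf subalgebra. The algebra $G$ contains $CA_1[\Lambda_1]\cdots A_m[\Lambda_m]$, and equality holds by Lemma~\ref{le:comp}. Thus $E=GB^{\la>0}=E(\Lambda(E),C)$.

(2) Let $E=E(\Lambda,C)$ and $E'=E(\Lambda',C')$. We mark the objects belonging to $\Lambda'$ by a prime. If $\Lambda\subset\Lambda'$, then $E(\Lambda,Z_\Lambda)\subset B^{\la'\ge0}$ by Prop.~\ref{pr:support}(3). This gives the first claim. It also shows that each side of the asserted equivalence implies $E\subset B^{\la'\ge0}$, so we assume this inclusion.

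The proof of Thm.~\ref{th:wall} shows that $E'=\tau'^{-1}(E'^{\la'}\ot B)$ and $\tau'(E)\subset E^{\la'}\ot B$. Hence $E\subset E'$ if and only if $E^{\la'}\subset E'^{\la'}$. By Lemma~\ref{le:comp} this means that
\[ p_{\Lambda'}(E)\subset C'\qquad\text{and}\qquad\pi'_k(E^{\la'})\subset A_k'[\Lambda_k']\quad\text{for }1\le k\le m'. \]
By Lemma~\ref{le:comp} and Prop.~\ref{pr:elem}(3), the second condition says that $\Lambda\cap\Phi_k'\subset\Lambda'_k$ for all $k$. Since $\la'\ge0$ on $\Lambda$, it is equivalent to $\Lambda\subset\Lambda'$.

It remains to show that $p_{\Lambda'}(E)=p_{\Lambda'}(C)$ if $\Lambda\subset\Lambda'$. The algebra map $p_{\Lambda'}$ annihilates all components with degree outside $\NN_0\delta$. So it maps $B^{\la>0}$ to $\fie1$. The same holds for $A_j[\Lambda_j]$ if $\Lambda_j$ is finite, since then $\xi_{\Lambda_j}(\delta)<0$. Let $\Lambda_j$ be cofinite. For $a\in\Sigma_j$ and large $n$ both $[a,n]$ and $[-a,n]$ lie in $\Lambda'$, so $\la'$ vanishes on $\Phi_j$. By Thm.~\ref{th:half}(2), the right coideal subalgebra $A_jB^{\la>0}$ is then contained in $B^{\la'\ge0}$. Thus $p_{\Lambda'}$ is defined on all of $A_j$. It annihilates the generators $e_\gamma$, and so again $p_{\Lambda'}(A_j[\Lambda_j])=\fie1$.
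\end{proof}

\begin{corol}\label{co:U}
(1) The right coideal subalgebras of $U^{\ge0}$ containing $U^0$ are the pairwise distinct algebras $E(\Lambda,C)U^0$. Their inclusions are given by Thm.~\ref{th:main}(2).

(2) Assume that $\mathrm{char}\,\fie=0$, and let $\zz_\Lambda$ be the space of primitive elements of $Z_\Lambda$. Its component of degree $n\delta$ has dimension $d_n(\la)$, see \eqref{eq:dn}. The algebras in (1) correspond, via $C=\Sym(\vv)$, to the pairs $(\Lambda,\vv)$ of a biclosed set $\Lambda$ and a graded subspace $\vv\subset\zz_\Lambda$. Inclusion corresponds to the conditions $\Lambda\subset\Lambda'$ and $p_{\Lambda'}(\vv)\subset\vv'$.
\end{corol}

\begin{proof}
(1) By \cite[Prop.~2.3]{HS}, $E\mapsto E\#U^0$ is a bijection from the right coideal subalgebras of $U^+$ in the category of Yetter--Drinfeld modules over $U^0$ to the right coideal subalgebras of $U^{\ge0}$ containing $U^0$. The former are all graded, as noted in Sect.~\ref{sec:face}. Now apply Thm.~\ref{th:main}.

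(2) By Thm.~\ref{th:face}(3) and the Milnor--Moore theorem \cite{MM}, $Z_\Lambda=\Sym(\zz_\Lambda)$, and each graded Hopf subalgebra $C$ equals $\Sym(C\cap\zz_\Lambda)$. The dimensions are read off from $\Hilb_{Z_\Lambda}$. Let $\Lambda\subset\Lambda'$ and $z\in\zz_\Lambda$. The left tensor factors of $\Delta(z)-z\ot1-1\ot z$ have degrees with $\la>0$, so $p_{\Lambda'}$ annihilates them. Hence $p_{\Lambda'}(z)$ is primitive in $Z_{\Lambda'}$. Therefore $p_{\Lambda'}(\Sym(\vv))\subset\Sym(\vv')$ if and only if $p_{\Lambda'}(\vv)\subset\vv'$.
\end{proof}

\begin{corol}\label{co:lattice}
The map $E\mapsto\Lambda(E)$ from $\cK(U^+)$ onto the poset of biclosed sets preserves arbitrary meets and joins.
\end{corol}

\begin{proof}
By Thm.~\ref{th:main}, $E(\Lambda,\fie1)\subset E$ if and only if $\Lambda\subset\Lambda(E)$, and $E\subset E(\Lambda,Z_\Lambda)$ if and only if $\Lambda(E)\subset\Lambda$. So the map has a left and a right adjoint.
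\end{proof}

Since $\cK(U^+)$ is closed under intersections, this also recovers the lattice property \cite[Thm.~A]{BS2}, which was not used above.

\begin{remar}
Let $\mathrm{char}\,\fie=0$. If $\mathfrak g$ is untwisted, then so are all $\Phi_j$, and $d_n(\la)$ is the dimension of the face of $\la$ for every $n$. For $\widehat{\mathfrak{sl}}_2$ the only biclosed sets which are not elementary are the two sets $\{\al_i+n\delta\mid n\ge0\}$. Hence the right coideal subalgebras containing $U^0$ are indexed by two copies of $W$ and two copies of the set of all subsets of $\NN$.

If $\#I\ge3$ and $\la$ vanishes on no real root, then $d_n(\la)=\mult(n\delta)\ge2$ for infinitely many $n$. Different subspaces $\vv$ with the same graded dimension then give different right coideal subalgebras with equal Hilbert series. By \cite[Lemma~6.4, Thm.~6.15]{HS} this never happens for a finite Weyl groupoid.
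\end{remar}

\end{document}
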